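# Optimal frequency-uniform convergence of Galerkin boundary elements for convex scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** For sound-soft scattering by a strictly convex planar obstacle, Ecevit and Eruslu constructed a Galerkin method that needs $O(k^\epsilon)$ unknowns at wavenumber $k$. For analytic obstacles we show that a simple modification, with $N$ unknowns, has relative error at most $C\exp(-cN^{1/3})$, with constants independent of $k$. We prove a matching lower bound, valid for every smooth obstacle with positive curvature and for all meshes, polynomial degrees and monotone changes of variables. Thus, for this class of methods, accuracy $\varepsilon$ at all frequencies requires $\Theta(\log^3(1/\varepsilon))$ unknowns. We also sharpen the error bound for the unmodified method.

## 1. Setting and results

### 1.1 The problem

Let $\Gamma$ be the $C^\infty$ boundary of a bounded convex planar obstacle. It has arclength parametrisation $\gamma:\mathbb T=\mathbb R/L\mathbb Z\to\Gamma$, outward normal $\nu$ and curvature $\kappa>0$. Let $|\alpha|=1$, $k\ge2$ and $u^{\rm inc}=e^{ik\alpha\cdot x}$. Let $u$ be the outgoing solution of $(\Delta+k^2)u=0$ outside $\Gamma$, with $u=-u^{\rm inc}$ on $\Gamma$. The unknown is $\eta=\partial_\nu(u+u^{\rm inc})$. Write
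$$\phi=\alpha\cdot\gamma,\qquad \mu=-\alpha\cdot\nu,\qquad \eta=ke^{ik\phi}V .$$
Then $\phi'^2+\mu^2=1$ and $\phi''=\kappa\mu$. The function $\mu$ has two simple zeros $t_1,t_2$, which separate the lit arc $\{\mu>0\}$ from the shadow arc $\{\mu<0\}$.

For $X\subset L^2(\Gamma)$ put
$$\mathcal E(X)=\inf_{v\in X}\|\eta-v\|_{L^2}/\|\eta\|_{L^2}.$$
Suppose $\eta$ solves an integral equation with continuity and coercivity constants $C_k,c_k$ on $L^2(\Gamma)$. By Céa's lemma, the Galerkin solution $\hat\eta$ in a subspace $X$ satisfies
$$\|\eta-\hat\eta\|/\|\eta\|\le (C_k/c_k)\,\mathcal E(X).\tag{1}$$
The bound
$$C_k/c_k\le Ck^{1/3}\tag{2}$$
holds for the star-combined equation for all $k\ge2$. It holds for the combined-field equation when $k$ is large and the coupling parameter is a sufficiently large fixed multiple of $k$. See [SCGS, SKS] for coercivity and [GMS, GS] for continuity.

### 1.2 The spaces

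On each of the two sides of each $t\in\{t_1,t_2\}$ fix numbers $0<\xi\le\xi'$, so that the four arcs $t\pm[0,\xi']$ have disjoint interiors. For a parameter $K\ge2$, the four *transition arcs* are parametrised by
$$\Theta(x)=t\pm\big(\xi'+(\xi-\xi')x\big)K^{-x/3},\qquad 0\le x\le1 .$$
The rest of $\Gamma$ consists of two *central arcs* of length $O(K^{-1/3})$ around $t_1,t_2$, and at most two arcs independent of $K$. On each of these, let $\Theta$ be an affine parametrisation by $[0,1]$.

Let $X(K,d)$ consist of the functions $e^{ik\phi}q$ such that, on each arc, $q\circ\Theta$ is a polynomial of degree at most $d$. Its dimension is at most $8(d+1)$. The Ecevit–Eruslu space is $X(k,d)$.

### 1.3 Previous results

Domínguez, Graham and Smyshlyaev [DGS] gave the first rigorous analysis, with about $k^{1/9}$ unknowns. Ecevit and Özen [EO] reduced this to $O(k^\epsilon)$. The main theorem of Ecevit and Eruslu [EE], for equal degrees, is (1) together with
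$$\mathcal E(X(k,d))\le C_n(\log k)^{n+1/2}d^{-n}\qquad(n\le d+1).\tag{3}$$

The strongest later result known to me is due to Ecevit [E]. Incorporating the leading Melrose–Taylor term, which involves Fock's special function, into the integral equation makes these methods frequency independent. Further terms give any algebraic decay in $k$. A sound-hard analogue is in [ABEL].

These analyses give superalgebraic convergence in $d$, with constants whose dependence on the order is not controlled. Root-exponential rates are known for polygons [HLM]. For smooth convex obstacles I know of no frequency-uniform result of that kind, and of no lower bound.

### 1.4 New results

We make two changes to the space of [EE]. We build the mesh and the maps for the wavenumber $k/d$ instead of $k$, and we add one elementary basis function, the Kirchhoff current:
$$X_d=X\big(\max\{2,k/d\},d\big)+\mathbb C\eta_0,\qquad \eta_0=-2ik\max(\mu,0)\,e^{ik\phi}.$$
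Thus $\dim X_d\le 8d+9$.

Throughout, $C,c>0$ depend only on $\Gamma$, $\alpha$, the mesh parameters, the constant in (2) and, where it appears, $\beta$. They may change from line to line.

**Theorem 1 (uniform root-exponential convergence).** Let $\Gamma$ be real analytic and $0\le\beta<1/2$. Then
$$\mathcal E(X_d)\le Ck^{-\beta}\exp(-cd^{1/3})\qquad\text{for all }k\ge2,\ d\ge1 .$$
Hence, whenever (2) holds, the Galerkin solution in $X_d$ satisfies
$$\|\eta-\hat\eta\|/\|\eta\|\le Ck^{1/3-\beta}\exp(-cd^{1/3}).$$
In particular, $O(\log^3(1/\varepsilon))$ unknowns give relative error $\varepsilon$, independently of $k$.

For the converse, let $\mathcal P_N$ be the set of all $e^{ik\phi}q\in L^2(\Gamma)$ with the following property. The shadow arc splits into intervals on which $q=p_i\circ\psi_i$, where $\psi_i$ is real and strictly monotone, $p_i$ is a complex polynomial of degree at most $d_i$, and $\sum_i(d_i+1)\le N$. On the lit arc $q$ is arbitrary. All choices may depend on $k$. In particular, $X_d\subset\mathcal P_{8d+9}$.

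**Theorem 2 (optimality).** For every $C^\infty$ obstacle as in §1.1 there is $C$ such that
$$\mathcal E(\mathcal P_N)\ge k^{-1/2}\exp(-CN^{1/3})\qquad\text{for all }N\ge1,\ k\ge\exp(CN^{1/3}).$$
In particular, $\sup_k\mathcal E(\mathcal P_N)\ge\exp(-2CN^{1/3})$.

So in the first estimate of Theorem 1, neither the exponent $1/3$ nor the threshold $1/2$ can be increased within this class.

**Theorem 3 (the unmodified space).** Let $k\ge2$ and $d\ge1$.

(a) If $\Gamma$ is $C^\infty$, then $\mathcal E(X(k,d))\le C_nd^{-n}$ for every $n$. That is, (3) holds with no logarithm. If (2) holds, the Galerkin solution in $X(k,d)+\mathbb C\eta_0$ has relative error at most $C_nd^{-n}$.

(b) If $\Gamma$ is analytic, then $\mathcal E(X(k,d))\le k^C\exp\big(-c(d/\log k)^{1/3}\big)$. So under (2) the original method of [EE] needs only $O(\log^4k)$ unknowns for fixed accuracy.

As in [EE], these results concern the exact Galerkin solution, and quadrature is not analysed. Theorem 2 does not cover spaces containing Fock functions or creeping-wave phases.

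The main work is to prove regularity estimates for $V$ that are explicit in both the frequency and the accuracy (Propositions 7 and 8). We use complex scaling up to the boundary, an idea of Sjöstrand–Zworski [SZ] and Hargé–Lebeau [HL]. Exponential decay in the shadow is known [L, HL]; we prove the version needed here. Agmon weights and the nested norms of §5 are standard devices.

## 2. Known facts used

Write $h=1/k$ and $\lambda=k^{1/3}$. Since $k\ge2$, constants can be absorbed into factors $k^C$.

**Melrose–Taylor asymptotics** ([MT]; in this form, [DGS, §5] and [ER]). There are smooth functions $b,Z$ on $\mathbb T$, with $Z/\mu$ smooth and positive, such that uniformly on $\mathbb T$
$$V=\lambda^{-1}b\,\Psi(\lambda Z)+O(k^{-2/3}),\qquad |V^{(n)}|\le C_n(\lambda^{-1}+|\mu|)^{-n}.\tag{4}$$
Here $\Psi$ is Fock's function. It is smooth and satisfies
$$\Psi(\tau)=A_+\tau+O(\tau^{-2})\quad(\tau\to+\infty),\qquad 
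\Psi(\tau)=A_-e^{-i\tau^3/3-iz_1\tau}(1+o(1))\quad(\tau\to-\infty).\tag{5}$$
The constants $A_\pm$ are nonzero, and $z_1=e^{i\pi/3}|a_1|$, where $a_1=-2.338\ldots$ is the first zero of $\mathrm{Ai}$. On the lit arc, $V$ tends to the Kirchhoff limit $A_+bZ=-2i\mu$. In particular $b(t_1)\ne0$.

It follows that $|V+2i\max(\mu,0)|\le C\lambda^{-1}(1+\lambda|\mu|)^{-2}+Ck^{-2/3}$. Hence
$$c\le\|V\|\le C,\qquad \mathcal E(\mathbb C\eta_0)\le Ck^{-1/2}.\tag{6}$$
For bounded $k$, the lower bound on $\|V\|$ follows instead from Green's formula $u^{\rm inc}(x_0)=\frac i4\int H_0^{(1)}(k|x_0-\gamma|)\,\eta\,ds$ at an interior point $x_0$.

**Polynomial approximation.** Let $e_d(f)$ be the error of best uniform approximation on $[0,1]$ by polynomials of degree $d$. If $f$ is holomorphic and bounded by $A$ in the complex $\rho$-neighbourhood of $[0,1]$, where $0<\rho\le1$, then Bernstein's theorem gives
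$$e_d(f)\le A\rho^{-1}e^{-\rho d}.\tag{7}$$
Jackson's theorem gives, with an absolute constant $C$,
$$e_d(f)\le (C/d)^n\|f^{(n)}\|_\infty\qquad(1\le n\le d/2).\tag{8}$$

## 3. A coercive problem for the amplitude

In §§3–5, $\Gamma$ is analytic. On $\mathbb T\times[0,\infty)$, with coordinates $(s,y)$, put
$$\omega=e^{i\pi/4},\qquad J=1+\omega\kappa(s)y,\qquad D=h\partial_s+i\phi',$$
$$P=ih^2\partial_yJ\partial_y-DJ^{-1}D-J .$$
Unlabelled norms are $L^2$ norms. Call a function *admissible* if it is smooth and each of its derivatives decays exponentially as $y\to\infty$, uniformly in $s$.

**Lemma 4.** There is an admissible $W$ with
$$PW=0,\qquad W(s,0)=1,\qquad V=-i\mu-\bar\omega h\,W_y(s,0).\tag{9}$$

*Proof.* In the coordinates $\gamma(s)+r\nu(s)$, $r\ge0$, the Helmholtz equation reads
$$\partial_r(1+\kappa r)\partial_ru+\partial_s(1+\kappa r)^{-1}\partial_su+k^2(1+\kappa r)u=0 .$$
Green's formula gives
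$$u(s,r)=-\tfrac i4\int_{\mathbb T}H^{(1)}_0(k\rho)\,\eta(t)\,dt,$$
where
$$\rho^2=r^2+2r\,\nu(s)\cdot(\gamma(s)-\gamma(t))+|\gamma(s)-\gamma(t)|^2 .$$
By convexity, the coefficients of this quadratic are nonnegative. So $\operatorname{Re}(\rho^2/r)>0$ whenever $\operatorname{Re}r>0$. In that half-plane, $\rho=r^{1/2}(\rho^2/r)^{1/2}$ is holomorphic, has positive real part, and equals $r+O(1)$ at infinity. Thus $u$ continues holomorphically to $\operatorname{Re}r>0$, smoothly in $s$. By the Hankel asymptotics, it decays exponentially with all derivatives along $r=\omega y$.

By analytic regularity up to the boundary [MN], $u$ is also holomorphic near $\mathbb T\times\{0\}$. By the identity theorem, the two continuations agree and satisfy the differential equation. Set $W=-e^{-ik\phi}u(s,\omega y)$. Then (9) follows from $\partial_r=\bar\omega\partial_y$, $\bar\omega^2=-i$ and $\partial_\nu u^{\rm inc}=-ik\mu e^{ik\phi}$. ∎

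For admissible $v,w$ vanishing at $y=0$, let
$$Q(v,w)=\langle Pv,w\rangle=\int\big(-ih^2Jv_y\bar w_y+J^{-1}Dv\,\overline{Dw}-Jv\bar w\big),$$
and write $Q(v)=Q(v,v)$. Define
$$\|v\|_*^2=\int\Big((1+y)|hv_y|^2+(\lambda^{-2}+y)\big(|J^{-1}Dv|^2+|v|^2\big)\Big).$$
Note that $\|v\|$ and $\|J^{-1}Dv\|$ are at most $\lambda\|v\|_*$.

**Lemma 5.** For admissible $v$ vanishing at $y=0$,
$$\|v\|_*^2\le C|Q(v)|,\tag{10}$$
$$\|\mu v\|^2\le2|Q(v)|+3h\|v\|\,\|v_s\|,\tag{11}$$
$$\|v\|_*\le C\lambda\|Pv\|,\qquad \|v\|_{H^2(\mathbb T\times(0,1))}\le k^C\|Pv\| .\tag{12}$$

*Proof.* Taking real and imaginary parts gives
$$-\operatorname{Im}Q(v)=\|hv_y\|^2+\int\frac{\kappa y}{\sqrt2}\big(|hv_y|^2+|J^{-1}Dv|^2+|v|^2\big),\tag{13}$$
$$\operatorname{Re}Q(v)+\operatorname{Im}Q(v)=\|J^{-1}Dv\|^2-\|hv_y\|^2-\|v\|^2.\tag{14}$$
Split the integral of $|v|^2$ at $y=\lambda^{-2}$ and use Poincaré's inequality on the lower part. This gives
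$$\lambda^{-2}\|v\|^2\le\|hv_y\|^2+\|y^{1/2}v\|^2\le C|Q(v)|.$$
Then (14) gives $\lambda^{-2}\|J^{-1}Dv\|^2\le C|Q(v)|$. Together with (13), this proves (10).

By (14) and $|J|\ge1$,
$$\|v\|^2\le2|Q(v)|+\big(\|\phi'v\|+h\|v_s\|\big)^2 .$$
Since $\phi'^2+\mu^2=1$, this proves (11) when $h\|v_s\|\le\|v\|$. Otherwise $\|\mu v\|^2\le\|v\|^2\le h\|v\|\|v_s\|$.

The first bound in (12) follows from (10) and $|Q(v)|\le\lambda\|Pv\|\|v\|_*$.

For the second, note that on $y\le2$ the operator $k^2P$ equals $\mathcal L=i\partial_yJ\partial_y-\partial_sJ^{-1}\partial_s$ plus terms of order at most one with coefficients $O(k^2)$. The operator $\omega\mathcal L$ is independent of $k$. It is strongly elliptic, because $\bar\omega J$ and $\omega/J$ have positive real part. Standard regularity for the Dirichlet problem gives
$$\|v\|_{H^2(y<1)}\le C\big(\|\mathcal Lv\|_{L^2(y<2)}+\|v\|_{H^1(y<2)}\big)\le k^C(\|Pv\|+\|v\|_*).$$
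Now apply the first bound. ∎

**Lemma 6 (localisation).** Let $I_\ell=[s_0-\ell,s_0+\ell]$, with $\lambda^{-1}\le\ell\le L/8$. Let $v$ be admissible on $I_{3\ell}\times[0,\infty)$ and vanish at $y=0$. Then, with the norms on the right taken over that set,
$$\|v_y(\cdot,0)\|_{L^2(I_\ell)}\le k^C\big(\|Pv\|+e^{-c\lambda\ell}\|v\|_*\big).$$

*Proof.* Let $0<\epsilon\le1$. Choose a smooth $g(s)\le0$ that equals $0$ on $I_\ell$ and $-\epsilon\lambda\ell$ outside $I_{2\ell}$. Choose a cutoff $\chi(s)\in[0,1]$ that equals $1$ on $I_{2\ell}$ and is supported inside $I_{3\ell}$. We can arrange $|g^{(j)}|\le C\epsilon\lambda^j$ and $|\chi^{(j)}|\le C\lambda^j$ for $j=1,2$.

Put $\tilde v=e^g\chi v$ and $P_g=e^gPe^{-g}$. Then
$$P_g-P=2hg'J^{-1}D+h^2(J^{-1}g')_s-h^2g'^2J^{-1}.$$
By (12),
$$\|(P_g-P)\tilde v\|\le C\epsilon\lambda^{-1}\|\tilde v\|_*\le C\epsilon\|P\tilde v\|.$$
Fix $\epsilon$ so small that $\|P\tilde v\|\le2\|P_g\tilde v\|$.

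Now $P_g\tilde v=e^g\chi Pv+e^g[P,\chi]v$, where $[P,\chi]=-2h\chi'J^{-1}D-h^2(J^{-1}\chi')_s$. The commutator is supported where $g=-\epsilon\lambda\ell$. Hence
$$\|P\tilde v\|\le2\|Pv\|+Ce^{-\epsilon\lambda\ell}\|v\|_* .$$
Apply the $H^2$ bound in (12) and the trace theorem to $\tilde v$, which equals $v$ over $I_\ell$. ∎

Finally, put $w=W-e^{-y}$ and $f=Pw=-Pe^{-y}$. The function $f$ is holomorphic in $s$ in a fixed strip, where $|f|\le C(1+y)e^{-y}$. So $\|f\|\le C$, and Cauchy's estimate and (12) give
$$\|\partial_s^nf\|\le (Cn)^n\quad(n\ge1),\qquad \|W\|_*+\|w\|_{H^2(\mathbb T\times(0,1))}\le k^C.\tag{15}$$

## 4. A global Gevrey estimate

**Proposition 7.** The Fourier coefficients of $V$ satisfy
$$|\hat V(\sigma)|\le k^C\exp\big(-c\sqrt{|\sigma|/\lambda}\big),\qquad\sigma\in(2\pi/L)\mathbb Z .$$
Consequently, for $R>0$, the partial Fourier sum $F_R$ of $V$ over $|\sigma|\le R^2\lambda$ satisfies
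$$\|V-F_R\|\le k^Ce^{-cR},\qquad |F_R(s)|\le k^Ce^{R^2\lambda|\operatorname{Im}s|}\quad(s\in\mathbb C).\tag{16}$$

*Proof.* **Step 1: derivatives of the form.** For complex $z$ in a small fixed disc, let $P_z$ be $P$ with its coefficients evaluated at $s+z$. Put $J_z=1+\omega\kappa(s+z)y$ and $a_z=\phi'(s+z)-\phi'(s)$. Then
$$|J_z|\asymp1+y,\qquad |J_z-J|\le Cy,\qquad |J_z^{-1}-J^{-1}|\le Cy|J|^{-2}.$$
Let $v_1,v_2$ be admissible and vanish at $y=0$. The form $Q_z(v_1,v_2)=\langle P_zv_1,v_2\rangle$ equals $Q+A_z+B_z$, where
$$A_z=\int\Big((J_z-J)\big(-ih^2\partial_yv_1\partial_y\bar v_2-v_1\bar v_2\big)+(J_z^{-1}-J^{-1})Dv_1\overline{Dv_2}\Big),$$
$$B_z=\int J_z^{-1}\Big(ia_z\big(v_1\overline{Dv_2}-Dv_1\,\bar v_2\big)+a_z^2v_1\bar v_2\Big).$$
Both are holomorphic in $z$, and
$$|A_z|\le C\|v_1\|_*\|v_2\|_*,\qquad |B_z|\le C\lambda^2\|v_1\|_*\|v_2\|_*.$$
By Cauchy's estimate, $Q^{(j)}=\partial_z^jQ_z|_{z=0}$ satisfies
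$$|Q^{(j)}(v_1,v_2)|\le C^jj!\,\lambda^2\|v_1\|_*\|v_2\|_*\qquad(j\ge2).\tag{17}$$

For $j=1$ we need a better bound. Using $\phi''=\kappa\mu$ and integrating by parts,
$$\partial_zB_z|_{z=0}=i\int\Big(2\kappa\mu v_1\,J^{-1}\overline{Dv_2}+h(J^{-1}\phi'')_s\,v_1\bar v_2\Big).$$
Therefore
$$|Q^{(1)}(v_1,v_2)|\le C\big(\|v_1\|_*+\lambda\|\mu v_1\|\big)\|v_2\|_* .\tag{18}$$

**Step 2: a recursion.** Let $w_n=\partial_s^nw$, which vanishes at $y=0$, and let $E_n=|Q(w_n)|^{1/2}$. By (10) and (11),
$$\|w_n\|_*\le CE_n,\qquad\|w_n\|\le C\lambda E_n,\qquad \|\mu w_{n-1}\|^2\le2E_{n-1}^2+C\lambda^{-1}E_{n-1}E_n .$$
Differentiate $Pw=f$ $n$ times in $s$ and pair with $w_n$:
$$Q(w_n)=\langle\partial_s^nf,w_n\rangle-\sum_{j=1}^n\binom njQ^{(j)}(w_{n-j},w_n).$$
For $n=0$ this gives $E_0\le C\lambda$. For $n\ge1$, (15), (17) and (18) give
$$E_n\le\lambda(Cn)^n+Cn\lambda E_{n-1}+Cn(\lambda E_{n-1}E_n)^{1/2}+\lambda^2\sum_{j=2}^n(Cn)^jE_{n-j}.$$
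The third term is at most $\frac12E_n+Cn^2\lambda E_{n-1}$. So there is $C_1\ge1$ with $E_0\le C_1\lambda$ and
$$E_n\le\lambda(C_1n)^n+\sum_{j=1}^n(C_1n^2\lambda)^jE_{n-j}.$$
By induction,
$$E_n\le C_1\lambda\,(3C_1n^2\lambda)^n,$$
with $0^0=1$. Indeed, the first term is at most $1/3$ of this bound, and the sum is at most $\sum_{j\ge1}3^{-j}=1/2$ of it.

**Step 3: the trace.** For $\sigma\neq0$ and every $n\ge0$, Step 2 gives
$$\|\hat w_y(\sigma,\cdot)\|_{L^2(0,\infty)}\le k^C(3C_1n^2\lambda/|\sigma|)^n .$$
Taking $n=\lfloor(|\sigma|/(3eC_1\lambda))^{1/2}\rfloor$ bounds this by $k^C\exp(-c\sqrt{|\sigma|/\lambda})$. The latter bound also holds for $\sigma=0$.

Apply the inequality $|F(0)|^2\le C\|F\|_{L^2(0,1)}\|F\|_{H^1(0,1)}$ to $F=\hat w_y(\sigma,\cdot)$, and use (15) for the second factor. This gives a bound of the same form for $\hat w_y(\sigma,0)$. By (9),
$$V=-i\mu+\bar\omega h-\bar\omega h\,w_y(\cdot,0),$$
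and $\mu$ is analytic, so the bound on $\hat V$ follows. Summing over $\sigma$ gives (16). ∎

## 5. Holomorphic approximation away from the shadow boundary

Fix $\epsilon_0>0$ so small that the following holds whenever $s_0$ is real and $\mu(s_0)\ne0$. On the complex disc $|s-s_0|\le2\epsilon_0|\mu(s_0)|$, the coefficients of $P$ are holomorphic, and
$$|\mu(s)/\mu(s_0)-1|\le1/10,\qquad|\arg\kappa(s)|\le\pi/4 .$$
We also require $\epsilon_0\le L/8$. On these discs $J^{-1}$ and $(J^{-1})_s$ are uniformly bounded. Put
$$\Gamma_R=\{s\in\mathbb T:|\mu(s)|\ge R/\lambda\},\qquad \mathcal U_R=\bigcup_{s_0\in\Gamma_R}\{s:|s-s_0|<\epsilon_0|\mu(s_0)|\}\subset\mathbb C/L\mathbb Z.$$

**Proposition 8.** There is $R_0\ge1$ such that for every $R\ge R_0$ there is a holomorphic function $G_R$ on $\mathcal U_R$ with
$$|G_R|\le C,\qquad\|V-G_R\|_{L^2(\Gamma_R)}\le k^Ce^{-cR}.$$

*Proof.* The lit and shadow parts of $\mathcal U_R$ are disjoint, since $\operatorname{Re}\mu$ has opposite signs on them. On each part we construct an approximate solution $\widetilde W$ of $P\widetilde W=0$ with $\widetilde W(s,0)=1$. We then set
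$$G_R=-i\mu-\bar\omega h\widetilde W_y(s,0).$$

**The shadow part.** Take $\widetilde W=e^{\bar\omega k\mu y}$. This is $e^{-ik\phi}u^{\rm inc}(s,\omega y)$, so $P\widetilde W=0$ exactly. It decays in $y$ when $\mu<0$, and it gives $G_R=0$.

**The lit part.** Write $P=P_0+T$, where $P_0=ih^2\partial_y^2-\mu^2$ and
$$T=i\omega\kappa h^2\partial_yy\partial_y-\omega\kappa y(1+\phi'^2J^{-1})-h^2\partial_sJ^{-1}\partial_s-ih\big(2\phi'J^{-1}\partial_s+(\phi'J^{-1})_s\big).$$
Put $W_0=e^{-\bar\omega k\mu y}$. Let $W_{j+1}$ be the decaying solution of the ordinary differential equation
$$P_0W_{j+1}=-TW_j,\qquad W_{j+1}(s,0)=0 .$$
Such a solution is unique, so this definition does not depend on a choice of disc. We show existence and estimate the $W_j$ disc by disc.

Fix $s_0\in\Gamma_R$ with $m=\mu(s_0)>0$, and set
$$s=s_0+\epsilon_0mz,\qquad Y=kmy,\qquad\delta=(km^3)^{-1}\le R^{-3},\qquad p=\bar\omega\mu/m .$$
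For $|z|<2$ we have $\operatorname{Re}p\ge0.6$ and $|p|\le1.1$. Substitution gives $m^{-2}P_0=i(\partial_Y^2-p^2)$ and
$$|m^{-2}Tv|\le C\delta\Big((1+Y)\big(|v|+|v_Y|+|v_{YY}|\big)+|v_z|+|v_{zz}|\Big).$$

For $1\le t\le2$ and $v$ holomorphic in $z$, define
$$[v]_t=\sup_{|z|<t,\ Y\ge0}e^{tY/4}|v|,\qquad [v]_{t,2}=[v]_t+[v_Y]_t+[v_{YY}]_t .$$
Let $1\le t'<t\le2$. Cauchy's estimate and the bound $(1+Y)e^{-(t-t')Y/4}\le C/(t-t')$ give
$$[m^{-2}Tv]_{t'}\le C\delta(t-t')^{-2}[v]_{t,2}.$$
The decaying solution of $v_{YY}-p^2v=F$ with $v|_{Y=0}=0$ is
$$v=-\frac1{2p}\int_0^\infty\big(e^{-p|Y-Y'|}-e^{-p(Y+Y')}\big)F(z,Y')\,dY'.$$
It is holomorphic in $z$ when $F$ is. It satisfies $[v]_{t,2}\le C[F]_t$, because $\operatorname{Re}p-t/4\ge0.1$.

Take $M=\lceil R\rceil$ and $t_j=2-j/M$. Then $\delta M^2\le4/R$. If $R_0$ is large, induction gives
$$[W_j]_{t_j,2}\le C(C\delta M^2)^j\le Ce^{-j}\qquad(0\le j\le M).$$
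Put $\widetilde W=\sum_{j<M}W_j$. Then $P\widetilde W=TW_{M-1}=-P_0W_M$, so
$$[\widetilde W]_{1,2}\le C,\qquad[P\widetilde W]_1\le Ce^{-R}.$$
Since $h\partial_y=m\partial_Y$, we obtain $|G_R|\le C$. Differentiating the equations for the $W_j$ shows inductively that $\widetilde W$ is admissible over the real interval $|z|\le1/2$.

**Comparison with $W$.** For any $s_0\in\Gamma_R$ let $\ell=\epsilon_0|\mu(s_0)|/6$. Then $\lambda\ell\ge\epsilon_0R/6\ge1$ if $R_0$ is large. Over $I_{3\ell}$ we have, in both cases, $\|\widetilde W\|_*\le k^C$ and $\|P\widetilde W\|\le Ce^{-R}$. Apply Lemma 6 to $W-\widetilde W$ and use (9) and (15):
$$\|V-G_R\|_{L^2(I_\ell)}\le k^Ce^{-cR}.$$
At most $C\lambda$ such intervals cover $\Gamma_R$. ∎

## 6. The upper bounds

Let $2\le K\le k$. On a transition arc, $|\mu(\Theta(x_0))|\asymp K^{-x_0/3}$. On the arcs independent of $K$, $|\mu|\asymp1$. Hence on every non-central arc, for $x_0\in[0,1]$ and complex $x$ with $|x-x_0|\le1/\log k$,
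$$|\mu(\Theta(x_0))|\ge cK^{-1/3},\qquad|\Theta'(x)|\le C\,|\mu(\Theta(x_0))|\log k .\tag{19}$$

### Proof of Theorem 1

Let $K=\max\{2,k/d\}$. We first prove
$$\mathcal E(X(K,d))\le k^{C_2}\exp(-cd^{1/3})\tag{20}$$
for some constant $C_2$. By (6), it suffices to approximate $V$ to this accuracy in $L^2$ on each arc.

Put $R=\epsilon d^{1/3}$, with $\epsilon>0$ a small constant fixed below. If $R<R_0$, then $d$ is bounded and (20) is trivial. So assume $R\ge R_0$.

*Central arcs, and all arcs if $K=2$.* Here $|\operatorname{Im}\Theta|\le CK^{-1/3}$ on the $1$-neighbourhood of $[0,1]$. Since $\lambda\le(Kd)^{1/3}$, (16) gives $|F_R\circ\Theta|\le k^Ce^{C\epsilon^2d}$ there. For small $\epsilon$, (7) gives
$$e_d(F_R\circ\Theta)\le k^Ce^{-d/2}.$$
Also $\|V-F_R\|\le k^Ce^{-cR}$ by (16).

*Non-central arcs when $K=k/d>2$.* By (19), $|\mu|\ge cd^{1/3}/\lambda$ on such an arc. So the arc lies in $\Gamma_R$ if $\epsilon$ is small. Again by (19), $\Theta$ maps the $(c/\log k)$-neighbourhood of $[0,1]$ into $\mathcal U_R$. Proposition 8 and (7) give
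$$e_d(G_R\circ\Theta)\le C(\log k)\,e^{-cd/\log k}\le k^Ce^{-c\sqrt d},$$
where we used $d/\log k+\log k\ge2\sqrt d$. Also $\|V-G_R\|\le k^Ce^{-cR}$ on the arc. This proves (20).

Both (6) and (20) bound $\mathcal E(X_d)$. So for $0<\theta<1$,
$$\mathcal E(X_d)\le\big(Ck^{-1/2}\big)^{1-\theta}\big(k^{C_2}e^{-cd^{1/3}}\big)^\theta .$$
The choice $\theta=(\frac12-\beta)/(\frac12+C_2)$ gives the first assertion. The second follows from (1) and (2). ∎

**Remark.** Replace $\eta_0$ by any approximation of $\eta$ with relative error $O(k^{-B})$, such as a truncated Melrose–Taylor series. The last step then gives $\mathcal E\le Ck^{-\beta}e^{-cd^{1/3}}$ for every $0\le\beta<B$. So the arbitrary algebraic decay in $k$ obtained in [E] can also be combined with root-exponential convergence in $d$.

### Proof of Theorem 3(a)

Here $K=k$. On an arc with affine $\Theta$, (4) shows that each derivative of $V\circ\Theta$ is bounded independently of $k$. So (8) gives the error $C_nd^{-n}$.

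On a transition arc, put $r=\frac13x\log k$ and $F(r)=V(\Theta(x))$. For $j\ge1$,
$$|\partial_r^j\Theta|\le C_je^{-r}\le C_j|\mu\circ\Theta|.$$
By (4) and the chain rule, $|F^{(j)}|\le C_j$ for all $j\ge0$. Extend $F$ beyond $r=\frac13\log k$ by its Taylor polynomial of degree $2n$ times a cutoff of fixed shape. The extension is $C^{2n}$ on $[0,\infty)$, and its derivatives up to that order are bounded by $C_n$.

Let $F_j$ be its coefficients in the Laguerre basis of $L^2(e^{-r}dr)$. The standard identity
$$\sum_j j(j-1)\cdots(j-2n+1)\,|F_j|^2=\int_0^\infty r^{2n}|F^{(2n)}|^2e^{-r}dr$$
shows that truncation at degree $d$ has error at most $C_nd^{-n}$ in $L^2(e^{-r}dr)$. Polynomials in $r$ are polynomials in $x$, and $|ds|\le Ce^{-r}dr$ on the arc. This proves the first assertion.

Using it with $3n$ in place of $n$, together with (6),
$$\mathcal E\big(X(k,d)+\mathbb C\eta_0\big)\le C_n(k^{-1/2})^{2/3}(d^{-3n})^{1/3}=C_nk^{-1/3}d^{-n}.$$
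Now apply (1) and (2). ∎

### Proof of Theorem 3(b)

Put $\Lambda=\log k$, $R=\epsilon(d/\Lambda)^{1/3}$ and $n=\lfloor R\rfloor$, with $\epsilon$ a small constant. Then $n\le d/2$. The claim is trivial if $R<R_0$, so assume $R\ge R_0$.

On a central arc, (16) and (7) give $e_d(F_R\circ\Theta)\le k^Ce^{CR^2-d}\le k^Ce^{-R}$, which suffices.

On any other arc, $\log|\mu\circ\Theta|$ is $C\Lambda$-Lipschitz by (19). So the subsets
$$S_1=\{|\mu\circ\Theta|\le2R/\lambda\},\qquad S_0=\{|\mu\circ\Theta|\ge4R/\lambda\}$$
of $[0,1]$ are at distance at least $c/\Lambda$. The standard construction by repeated convolution [H, §1.4] gives a cutoff $0\le\chi\le1$, equal to $1$ on $S_1$ and $0$ on $S_0$, with $|\chi^{(j)}|\le(Cn\Lambda)^j$ for $j\le n$. Put
$$H=\chi\,(F_R\circ\Theta)+(1-\chi)\,(G_R\circ\Theta),$$
where the second term is zero on $S_1$. By Propositions 7 and 8, $\|V-H\circ\Theta^{-1}\|\le k^Ce^{-cR}$ on the arc.

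On a disc of radius $1/(R^2\Lambda)$ centred in $[0,1]\setminus S_0$, (19) gives $|\operatorname{Im}\Theta|\le C/(R\lambda)$. So $|F_R\circ\Theta|\le k^Ce^{CR}$ there. On a disc of radius $c/\Lambda$ centred in $[0,1]\setminus S_1$, we have $|G_R\circ\Theta|\le C$. At the respective centres, Cauchy's estimate gives, for $j\le n$,
$$|(F_R\circ\Theta)^{(j)}|\le k^Ce^{CR}(R^3\Lambda)^j,\qquad|(G_R\circ\Theta)^{(j)}|\le C(CR\Lambda)^j .$$
By Leibniz's rule and $R\le2n$, we get $\|H^{(n)}\|_\infty\le k^C(CR^3\Lambda)^n$. Then (8) gives
$$e_d(H)\le k^C(C\epsilon^3)^n\le k^Ce^{-n}$$
for small $\epsilon$. Summing over the arcs completes the proof. ∎

## 7. The lower bound

The obstruction is the creeping wave. Within distance $O(R/\lambda)$ of the shadow boundary, $V$ oscillates about $R^3$ times, while its size drops only by a factor $e^{-O(R)}$.

### Proof of Theorem 2

Put $R=R_1N^{1/3}$, where $R_1\ge3$ is a large constant, and assume $\lambda\ge e^{6R}$. Near $t_1$, $\tau=\lambda Z(s)$ is a coordinate with $|d\tau/ds|\asymp\lambda$. Consider the part of the shadow arc near $t_1$ where $-2R\le\tau\le-R$. There $|s-t_1|\le CR/\lambda$ and $\Psi$ is bounded, so (4) gives
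$$\lambda V=b(t_1)\Psi(\tau)+O(R/\lambda).$$
By (5) and $\operatorname{Im}z_1<5/2$, the first term has modulus at least $ce^{-5R}$. The second is $O(Re^{-6R})$. So for $R_1$ large we can write
$$V=A(\tau)\,e^{i\vartheta(\tau)}(1+\varrho),\qquad A\ge c\lambda^{-1}e^{-5R},\qquad|\varrho|\le\tfrac14,$$
where $\vartheta=\text{const}-\tau^3/3-\tau\operatorname{Re}z_1$. On this interval $R^2\le|\vartheta'|\le5R^2$.

The range of $\vartheta$ has length at least $R^3\ge\pi(N+3)$. It therefore contains $[j\pi-\frac\pi3,\,j\pi+\frac\pi3]$ for $N+1$ consecutive integers $j$. The corresponding arcs $I_j$ are disjoint and ordered, and
$$|I_j|\ge\frac c{\lambda R^2},\qquad(-1)^j\operatorname{Re}V\ge\frac A4\ge c\lambda^{-1}e^{-5R}\quad\text{on }I_j.\tag{21}$$

Let $ke^{ik\phi}q\in\mathcal P_N$. Suppose that every $I_j$ contains a point, other than a breakpoint of $q$, at which $(-1)^j\operatorname{Re}q>0$. This gives $N+1$ points with alternating signs. Since $\sum_i(d_i+1)\le N$, some interval of the partition contains $d_i+2$ consecutive ones among them. On that interval, $\operatorname{Re}q$ is a real polynomial of degree at most $d_i$ in the monotone variable $\psi_i$. Such a polynomial cannot change sign $d_i+1$ times.

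Hence for some $j$ we have $(-1)^j\operatorname{Re}q\le0$ almost everywhere on $I_j$. By (21),
$$\|V-q\|\ge c\,\lambda^{-3/2}R^{-1}e^{-5R}\ge c\,k^{-1/2}e^{-6R}.$$
Since $\|V\|\le C$, the first assertion follows for a sufficiently large constant $C\ge18R_1$. The second follows by taking $k=\exp(CN^{1/3})$. ∎

## References

[ABEL] A. Anand, Y. Boubendir, F. Ecevit, S. Lazergui, Spectral Galerkin boundary element methods for high-frequency sound-hard scattering problems, arXiv:2011.04133.

[DGS] V. Domínguez, I. G. Graham, V. P. Smyshlyaev, A hybrid numerical-asymptotic boundary integral method for high-frequency acoustic scattering, *Numer. Math.* 106 (2007).

[E] F. Ecevit, Frequency independent solvability of surface scattering problems, *Turkish J. Math.* 42 (2018), 407–417.

[EE] F. Ecevit, H. H. Eruslu, A Galerkin BEM for high-frequency scattering problems based on frequency dependent changes of variables, arXiv:1609.02216.

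[EO] F. Ecevit, H. Ç. Özen, Frequency-adapted Galerkin boundary element methods for convex scattering problems, *Numer. Math.* 135 (2017).

[ER] F. Ecevit, F. Reitich, Analysis of multiple scattering iterations for high-frequency scattering problems I, *Numer. Math.* 114 (2009).

[GMS] J. Galkowski, E. H. Müller, E. A. Spence, Wavenumber-explicit analysis for the Helmholtz $h$-BEM: error estimates and iteration counts for the Dirichlet problem, arXiv:1608.01035.

[GS] J. Galkowski, E. A. Spence, Wavenumber-explicit regularity estimates on the acoustic single- and double-layer operators, arXiv:1807.09719.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer.

[HL] T. Hargé, G. Lebeau, Diffraction par un convexe, *Invent. Math.* 118 (1994).

[HLM] D. P. Hewett, S. Langdon, J. M. Melenk, A high frequency $hp$ boundary element method for scattering by convex polygons, *SIAM J. Numer. Anal.* 51 (2013).

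[L] G. Lebeau, Régularité Gevrey 3 pour la diffraction, *Comm. Partial Differential Equations* 9 (1984).

[MN] C. B. Morrey, L. Nirenberg, On the analyticity of the solutions of linear elliptic systems of partial differential equations, *Comm. Pure Appl. Math.* 10 (1957).

[MT] R. B. Melrose, M. E. Taylor, Near peak scattering and the corrected Kirchhoff approximation for a convex obstacle, *Adv. Math.* 55 (1985).

[SCGS] E. A. Spence, S. N. Chandler-Wilde, I. G. Graham, V. P. Smyshlyaev, A new frequency-uniform coercive boundary integral equation for acoustic scattering, *Comm. Pure Appl. Math.* 64 (2011).

[SKS] E. A. Spence, I. V. Kamotski, V. P. Smyshlyaev, Coercivity of combined boundary integral equations in high-frequency scattering, *Comm. Pure Appl. Math.* 68 (2015).

[SZ] J. Sjöstrand, M. Zworski, The complex scaling method for scattering by strictly convex obstacles, *Ark. Mat.* 33 (1995).
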